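\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wn}[1]{\|#1\|_{\omega,1}}

\title{A short proof of interpolation via weighted $\ell_1$ minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rauhut and Ward proved that weighted $\ell_1$ minimization recovers every
expansion in an orthonormal system of size $N$, up to its weighted best $s$-term
approximation error, from $O(s\log^3(s)\log(N))$ random samples. We give a short
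proof whose only outside ingredient is Hoeffding's inequality. The proof compares
the distribution function of $|f|$ with its empirical counterpart, one threshold
at a time, and adds up the results. It needs no restricted isometry property,
saves a factor $\log(s)$, and removes the assumption that $s$ dominates the
squared weights. A separate short argument of the same kind gives their weighted
restricted isometry estimate, with the same dependence on the distortion and the
failure probability, and again with one logarithm fewer.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the interpolation
theorem of Rauhut and Ward \cite{RW}. That theorem extends compressive sensing to
orthonormal systems which are not uniformly bounded, such as Legendre polynomials
and spherical harmonics. If each coefficient is penalized by at least the
supremum norm of its basis function, then a number of random samples nearly
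linear in the weighted sparsity suffices for stable and robust recovery.

The difficulty is that one set of points has to serve all functions at once. The
usual remedy is to approximate each function by a chain of elements of finer and
finer nets. For recovery, however, it is enough to know that a function which is
often large is also often large on the sample. This can be checked for each
meaning of ``large'' separately, by averaging over a random sparse approximation
of the function.

\medskip
\noindent We prove two results.
\begin{enumerate}
\item {\bf Interpolation.} We prove the interpolation theorem in its general form
\cite[Theorems 1.1 and 6.1]{RW}: for complex systems, uniformly over all
functions, with noise, and with an arbitrary failure probability.
\item {\bf Weighted restricted isometries.} Our proof bypasses the main
probabilistic result of that paper, \cite[Theorem 5.2]{RW}. Because that result
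has other uses, we also give it a short proof. The sample size we obtain is
proportional to $\delta^{-2}s\log^2(s)\log(N)$, with no logarithm of the
distortion $\delta$.
\end{enumerate}

\subsection{Organization}
Section 1.2 fixes notation, Sections 1.3 and 1.4 state the two theorems, and
Sections 1.5 and 1.6 discuss earlier work. Section 2 introduces the random
approximations. Section 3 uses them to bound the empirical norm from below,
Section 4 treats restricted isometries, and Section 5 derives the interpolation
estimates. The whole proof of the interpolation theorem consists of
Lemma~\ref{lem:maurey}, Proposition~\ref{prop:lower} and Section~\ref{sec:proof}.
It does not use Section 4.

\subsection{Weighted sparsity}
Throughout, $(\psi_j)_{j\in\Lambda}$ is an orthonormal system of complex
functions on a probability space $(\mathcal D,\nu)$, and the weights satisfy
\[
\omega_j\ge\|\psi_j\|_\infty=\sup_{t\in\mathcal D}|\psi_j(t)|.
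\]
Except in Section~\ref{sec:infinite}, $N=|\Lambda|$ is finite. For
$S\subset\Lambda$ let $\omega(S)=\sum_{j\in S}\omega_j^2$, and let $x_S$ be the
vector which agrees with $x$ on $S$ and vanishes elsewhere. For
$f=\sum_j x_j\psi_j$ we write
\[
\wn{f}=\wn{x}=\sum_{j\in\Lambda}\omega_j|x_j|,
\qquad
\sigma_s(f)_{\omega,1}=\inf_{\omega(S)\le s}\wn{x_{S^c}}.
\]
The second quantity is the weighted best $s$-term approximation error of
\cite{RW}. Orthonormality, the triangle inequality and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:basic}
\|f\|_{L_2}=\|x\|_2,\qquad
\|f\|_\infty\le\wn{f},\qquad
\wn{x_S}\le\sqrt{\omega(S)}\,\|x\|_2 .
\end{equation}

The points $t_1,\dots,t_m$ are always independent with law $\nu$. We denote by
$A=(\psi_j(t_\ell))_{\ell,j}\in\C^{m\times N}$ the sampling matrix, by
$\nu_m=\frac1m\sum_\ell\delta_{t_\ell}$ the empirical measure, and by
\[
\|f\|_m=\Big(\int|f|^2\,d\nu_m\Big)^{1/2}=\frac{\|Ax\|_2}{\sqrt m}
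\]
the empirical norm. The letters $c_0$ and $C$ stand for universal constants.

\subsection{Interpolation from random samples}

\begin{theorem}\label{thm:main}
Let $s\ge1$, $\gamma\in(0,1)$ and
\begin{equation}\label{eq:m}
m\ge c_0\,s\max\{\log^2(2s)\log(2N),\ \log(1/\gamma)\}.
\end{equation}
There is an event of probability greater than $1-\gamma$ on which the following
is true for every $f=\sum_j x_j\psi_j$, every $\eta\ge0$ and every $y\in\C^m$
with $\|Ax-y\|_2\le\eta$. If $x^\sharp$ solves
\begin{equation}\label{eq:program}
\min_z\ \wn{z}\quad\text{subject to}\quad\|Az-y\|_2\le\eta,
\end{equation}
then $f^\sharp=\sum_j x_j^\sharp\psi_j$ satisfies
\begin{align*}
\|f-f^\sharp\|_\infty\le\wn{f-f^\sharp}
  &\le 4\,\sigma_s(f)_{\omega,1}+80\,\eta\sqrt{s/m},\\
\|f-f^\sharp\|_{L_2}
  &\le \sigma_s(f)_{\omega,1}/\sqrt s+40\,\eta/\sqrt m .
\end{align*}
\end{theorem}

Theorem 6.1 of \cite{RW} reaches this conclusion, with unspecified constants,
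under the additional assumption $s\ge2\max_j\omega_j^2$ and with
$\log^3(s)\log(N)$ in place of $\log^2(2s)\log(2N)$. As usual, we read such
bounds for $s,N\ge2$, so that the logarithms do not degenerate. In that range
\[
\log^2(2s)\log(2N)\le12\log^3(s)\log(N),
\]
so Theorem~\ref{thm:main} contains \cite[Theorem 6.1]{RW}. The choice $\eta=0$,
$\gamma=N^{-\log^3(s)}$ gives \cite[Theorem 1.1]{RW}.

\subsection{Weighted restricted isometries}
Following \cite{RW}, let $\delta_{\omega,s}$ be the least $\delta\ge0$ such that
\[
(1-\delta)\|x\|_2^2\le\tfrac1m\|Ax\|_2^2\le(1+\delta)\|x\|_2^2
\qquad\text{whenever }\omega(\operatorname{supp}x)\le s .
\]

\begin{theorem}\label{thm:rip}
Let $s\ge1$ and $\delta,\gamma\in(0,1)$. If
\begin{equation}\label{eq:mrip}
m\ge C\delta^{-2}s\max\{\log^2(2s)\log(2N),\ \log(1/\gamma)\},
\end{equation}
then $\delta_{\omega,s}\le\delta$ with probability greater than $1-\gamma$.
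\end{theorem}

By the same comparison of logarithms, this contains \cite[Theorem 5.2]{RW}.

\subsection{Related work on random sampling}
Restricted isometry estimates for bounded orthonormal systems begin with Cand\`es
and Tao \cite{CT} and Rudelson and Vershynin \cite{RV}. The proof in \cite{RW}
follows \cite{RV} and its refinement in \cite{CGV}. Bourgain \cite{Bou} and Haviv
and Regev \cite{HR} introduced more elementary arguments, which were extended to
continuous and weighted settings in \cite{CDTW,BDJR}. The order
$s\log^2(s)\log(N)$ at fixed distortion is due to \cite{HR}, and Brugiapaglia,
Dirksen, Jung and Rauhut \cite{BDJR} obtain
$\delta^{-2}s\log^2(s/\delta)\log(eN)$. Thus the saving of a logarithm over
\cite{RW} is not new in itself. Recently Burstein, Iosevich and Krause \cite{BIK}
reached the order $s\log(2s)\log(2eN/s)$, at fixed distortion, for $N\times N$
orthogonal transforms with unimodular entries. In that setting their bound is
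better than ours, and we do not recover it.

The closest precursor of this paper is \cite{HR}. From there and from \cite{Bou}
we take the principle that the values of $f$ of size $\tau$ should be studied
through an approximation of accuracy $\tau$, produced by Maurey's empirical
method \cite{Pis}. Our comparison at a single threshold, inequality
\eqref{eq:tails}, adapts the proof of the margin bound for voting classifiers by
Schapire, Freund, Bartlett and Lee \cite{SFBL}. Koltchinskii and Mendelson
\cite{KM} bounded smallest singular values from below by integrating comparisons
of tail probabilities. It is well known that a lower bound on $\|Ax\|_2$ suffices
for recovery, see \cite{BRT,AS,TW}, and Section~\ref{sec:proof} is the standard
argument with weights inserted. In Section 4, Lemma~\ref{lem:scalar} is a case of
an inequality of Bercu and Touati \cite{BT}, and telescoping along random
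approximations is in the spirit of Audibert and Bousquet \cite{AB}. Our
contribution is to combine these ideas so that the rest of the usual machinery
can be dropped.

\subsection{Comparison with earlier proofs}
The probabilistic part of \cite{RW} uses symmetrization, Dudley's inequality, two
covering number bounds, Khintchine's inequality and a Bernstein inequality for
suprema of empirical processes. Its deterministic part passes through a weighted
Stechkin estimate, a block decomposition and a weighted null space property. The
proof in \cite{BDJR} bounds a Bernoulli process by generic chaining along weak
coverings. The proof in \cite{BIK} runs an online predictor, controls its
mistakes by relative entropy, and counts the records of mistakes with the help of
a second sample. None of these tools appears below.

The simpler of the two arguments of Haviv and Regev \cite[Section 3]{HR} also
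needs only scalar tail bounds. It selects an approximation at each scale, discards
the points at which any of them fails, and partitions the domain according to the
first scale at which an approximation is large. It then rebuilds $|f|^2$ from
truncated pieces, each depending on all coarser scales. Recovery still has to be
deduced from the resulting restricted isometry property. In our proof of
Theorem~\ref{thm:main} the scales do not interact. No approximation is selected,
no exceptional set is tracked, and there is no partition. The union bound runs
over level sets of single averages.

To improve the dependence on $\delta$ from $\delta^{-4}$ to nearly $\delta^{-2}$,
\cite[Section 4]{HR} uses a doubly indexed family of truncated increments. Our
proof of Theorem~\ref{thm:rip} uses one telescoping sum. Its mean is exactly
$|f|^2$, so there is no remainder to estimate, and the number of scales does not
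depend on $\delta$.

\section{Random sparse approximations}

Fix $\gamma\in(0,1)$ and a number $r\ge2$, which will be a constant multiple of
$s$. Put $J=\lceil\log_4r\rceil$ and $L=\lceil8\log(2r)\rceil$. To each scale
$n=0,\dots,J$ we attach an accuracy, a number of terms, and an exponent for the
union bound:
\[
\tau_n=2^{-n},\qquad k_n=4^nL,\qquad b_n=k_n\log(8N)+\log(1/\gamma).
\]
These choices give
\begin{gather}
\sum_{n=1}^J(4N)^{k_n}e^{-b_n}=\gamma\sum_{n=1}^J2^{-k_n}<\frac\gamma2,
\label{eq:union}\\
B:=\sum_{n=1}^J4^{-n}b_n\le JL\log(8N)+\log(1/\gamma)
\le C\max\{\log^2(r)\log(2N),\ \log(1/\gamma)\}.
\label{eq:B}
\end{gather}
Consider the $4N$ functions
\[
\U=\{\pm\psi_j/\omega_j,\ \pm i\psi_j/\omega_j:\ j\in\Lambda\},
\]
all bounded by $1$ in modulus. For a sequence $u_1,u_2,\dots$ in $\U$, let
\[
g_n=\frac{u_1+\dots+u_{k_n}}{k_n}.
\]
Then $|g_n|\le1$, and there are at most $(4N)^{k_n}$ possible functions $g_n$.
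When the sequence is random we write $\E_u$ and $\P_u$ for expectation and
probability with respect to it, the sampling points being held fixed.

\begin{lemma}\label{lem:maurey}
Let $\wn f\le1/\sqrt2$. There is a probability distribution on $\U$ with mean
$f$. If $u_1,u_2,\dots$ are drawn independently from it, then for all
$t\in\mathcal D$ and $0\le n\le J$,
\[
\P_u\big(|g_n(t)-f(t)|>\tau_n\big)\le r^{-2}.
\]
\end{lemma}

\begin{proof}
The function $f$ is a nonnegative combination of elements of $\U$ with total mass
\[
\sum_j\omega_j\big(|\operatorname{Re}x_j|+|\operatorname{Im}x_j|\big)
\le\sqrt2\,\wn f\le1 .
\]
Divide the remaining mass equally between some $u\in\U$ and $-u$. Hoeffding's
inequality \cite{Hoe} states that an average of $k$ independent $[-1,1]$-valued
variables deviates from its mean by more than $\theta$ with probability at most
$2e^{-k\theta^2/2}$. Applied to the real and imaginary parts of $g_n(t)$ with
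$\theta=\tau_n/\sqrt2$, it bounds the probability in question by
$4e^{-L/4}\le r^{-2}$.
\end{proof}

\section{A lower bound for the empirical norm}

\begin{proposition}\label{prop:lower}
If $m\ge4rB$, then with probability greater than $1-\gamma$ every
$f=\sum_jx_j\psi_j$ satisfies
\[
\|f\|_{L_2}\le10\,\|f\|_m+\frac{10}{\sqrt r}\,\wn f .
\]
\end{proposition}

\begin{proof}
For a fixed measurable set $G\subset\mathcal D$ we have
\[
\E e^{-m\nu_m(G)}=\big(1-(1-e^{-1})\nu(G)\big)^m\le e^{-m\nu(G)/2}.
\]
By Markov's inequality, $\nu(G)\le2\nu_m(G)+2b_n/m$ except with probability at
most $e^{-b_n}$. Hence, by \eqref{eq:union}, with probability greater than
$1-\gamma$,
\begin{equation}\label{eq:sets}
\nu(|g_n|>2\tau_n)\le2\nu_m(|g_n|>2\tau_n)+\frac{2b_n}{m}
\qquad\text{for $1\le n\le J$ and all possible $g_n$.}
\end{equation}
This event does not refer to $f$. Fix sampling points for which it holds.

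By homogeneity we may assume $\wn f=1/\sqrt2$, so that $|f|\le1$. Draw $g_n$ as in
Lemma~\ref{lem:maurey}. At every point of $\mathcal D$,
\[
\one\{|f|>3\tau_n\}-r^{-2}\ \le\ \P_u(|g_n|>2\tau_n)\ \le\
\one\{|f|>\tau_n\}+r^{-2}.
\]
Take $\E_u$ in \eqref{eq:sets}, and use the first of these inequalities under
$\nu$ and the second under $\nu_m$. The result is
\begin{equation}\label{eq:tails}
\nu(|f|>3\tau_n)\le2\nu_m(|f|>\tau_n)+\frac3{r^2}+\frac{2b_n}{m},
\qquad 1\le n\le J.
\end{equation}

It remains to sum over $n$. Every $a\in[0,1]$ satisfies
\[
a^2\le9\tau_J^2+36\sum_{n=1}^J\tau_n^2\,\one\{a>3\tau_n\},
\qquad
\sum_{n=1}^J\tau_n^2\,\one\{a>\tau_n\}\le\frac43a^2 .
\]
The first bound holds because either $a\le3\tau_J$, or $3\tau_n<a\le6\tau_n$ for
some $1\le n\le J$. The second is a geometric sum. We put $a=|f(t)|$, integrate
the two bounds against $\nu$ and $\nu_m$ respectively, and link them by
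\eqref{eq:tails}. Since $\tau_J^2\le1/r$, $r\ge2$ and $m\ge4rB$, this gives
\[
\|f\|_{L_2}^2\le\frac9r+96\|f\|_m^2+\frac{36}{r^2}+\frac{72B}{m}
\le96\|f\|_m^2+\frac{45}{r}
=96\|f\|_m^2+\frac{90}{r}\wn f^2 .
\]
Taking square roots finishes the proof.
\end{proof}

\section{Two-sided estimates for the empirical norm}

This section proves Theorem~\ref{thm:rip} and is not needed for
Theorem~\ref{thm:main}. We again take a union bound over functions built from
$u_1,u_2,\dots$ and then average, but level sets are replaced by the increments
of an estimator of $|f|^2$. We begin with the scalar inequality used in the union
bound.

\begin{lemma}\label{lem:scalar}
Let $D$ be a bounded measurable real function on $\mathcal D$, and let
$\lambda,b>0$. With probability at least $1-2e^{-b}$,
\[
\Big|\int D\,d(\nu_m-\nu)\Big|
\le\frac\lambda2\int D^2\,d(\nu_m+\nu)+\frac b{\lambda m}.
\]
\end{lemma}

\begin{proof}
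For real $z$ we have $e^{z-z^2/2}\le1+z+z^2/2$. Indeed,
$\log(1+z+z^2/2)-z+z^2/2$ vanishes at $0$, and its derivative
$z(2+z+z^2)/(2+2z+z^2)$ has the sign of $z$. Therefore
\[
\E\exp\Big(\lambda D(t_\ell)-\frac{\lambda^2}2D(t_\ell)^2\Big)
\le\exp\int\Big(\lambda D+\frac{\lambda^2}2D^2\Big)d\nu ,
\]
and by independence
\[
\E\exp\Big(m\lambda\int D\,d(\nu_m-\nu)
-\frac{m\lambda^2}2\int D^2\,d(\nu_m+\nu)\Big)\le1 .
\]
Apply Markov's inequality, and repeat the argument with $-D$.
\end{proof}

Let $g'$ be the average of $u_{k_J+1},\dots,u_{2k_J}$, and define
\[
h_n=|g_n|^2\,\one\{|g_n|>2\tau_n\}\quad(0\le n<J),\qquad
h_J=\operatorname{Re}\big(g_J\overline{g'}\big).
\]
For $1\le n\le J$ let $D_n=h_n-h_{n-1}$. This function is determined by
$u_1,\dots,u_{2k_n}$ alone, so there are at most $(4N)^{2k_n}$ possibilities for
it.

\begin{lemma}\label{lem:increments}
For $f$ and $u_1,u_2,\dots$ as in Lemma~\ref{lem:maurey}, we have at every point
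of $\mathcal D$
\[
\sum_{n=1}^J\E_uD_n=|f|^2,\qquad
\sum_{n=1}^J4^n\,\E_uD_n^2\le210\Big(|f|^2+\frac1r\Big).
\]
\end{lemma}

\begin{proof}
The identity holds because $h_0=0$ and because $g_J$ and $g'$ are independent
with mean $f$.

For the inequality, fix a point and write $a=|f|$, $d_n=|g_n-f|$ and
$V_n=\E_u(h_n-a^2)^2$. By independence, $\E_ud_n^2\le1/k_n$. For $n<J$ there are
three cases.
\begin{itemize}
\item If $d_n\le\tau_n$ and $|g_n|>2\tau_n$, then $d_n\le a$ and
$|h_n-a^2|\le d_n(2a+d_n)\le3ad_n$.
\item If $d_n\le\tau_n$ and $|g_n|\le2\tau_n$, then $h_n=0$ and $a\le3\tau_n$.
\item If $d_n>\tau_n$, which has probability at most $r^{-2}$, we use
$|h_n-a^2|\le1$.
\end{itemize}
Consequently
\begin{equation}\label{eq:V}
V_n\le\frac{9a^2}{k_n}+a^4\,\one\{4^na^2\le9\}+\frac1{r^2}.
\end{equation}
This also holds for $n=J$, since $k_J\ge r$ and
\[
V_J\le\E_u\big|g_J\overline{g'}-a^2\big|^2
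=\big(a^2+\E_ud_J^2\big)^2-a^4\le\frac{2a^2}{k_J}+\frac1{k_J^2}.
\]
Multiply \eqref{eq:V} by $4^n$ and sum. The last two terms give geometric sums,
and $J+1\le L$ and $4^J\le4r$. Hence
\[
\sum_{n=0}^J4^nV_n\le9a^2\,\frac{J+1}L+12a^2+\frac{16}{3r}
\le21\Big(a^2+\frac1r\Big).
\]
Finally, $\E_uD_n^2\le2V_n+2V_{n-1}$ shows that
$\sum_{n=1}^J4^n\E_uD_n^2\le10\sum_{n=0}^J4^nV_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rip}]
Take $r=2s$ and $\kappa=\delta/1050$. By \eqref{eq:B}, condition \eqref{eq:mrip}
with a large enough constant implies $m\ge4200\,\delta^{-2}rB$. For
$1\le n\le J$, apply Lemma~\ref{lem:scalar} with $\lambda=4^n\kappa$ and $b=2b_n$
to every possible $D_n$. By \eqref{eq:union}, the total failure probability is at
most $2\sum_n\big((4N)^{k_n}e^{-b_n}\big)^2<\gamma$. Fix sampling points for which
all of these inequalities hold.

Let $x\ne0$ have $\omega(\operatorname{supp}x)\le s$, and scale it so that
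$\|x\|_2^2=1/r$. By \eqref{eq:basic}, $f=\sum_jx_j\psi_j$ has
$\wn f\le1/\sqrt2$. Lemma~\ref{lem:increments} now gives
\[
\big|\|f\|_m^2-\|f\|_{L_2}^2\big|
\le\sum_{n=1}^J\E_u\Big|\int D_n\,d(\nu_m-\nu)\Big|
\le105\kappa\Big(\|f\|_m^2+\|f\|_{L_2}^2+\frac2r\Big)+\frac{2B}{\kappa m}.
\]
Multiplying by $r$, we find that the relative error $\Delta=|r\|f\|_m^2-1|$
satisfies
\[
\Delta\le\frac\delta{10}(4+\Delta)+\frac\delta2
\le\frac{9\delta}{10}+\frac\Delta{10}.
\]
Thus $\Delta\le\delta$.
\end{proof}

\section{Interpolation estimates}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Take $r=1600s$. By \eqref{eq:B}, condition \eqref{eq:m} with a large enough
$c_0\ge1$ implies $m\ge4rB$. We work on the event of
Proposition~\ref{prop:lower}. Let $v=x^\sharp-x$. Both $x$ and $x^\sharp$ are
feasible for \eqref{eq:program}, so $\|Av\|_2\le2\eta$, and the proposition
applied to $f^\sharp-f$ gives
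\begin{equation}\label{eq:v}
\|v\|_2\le\frac{20\eta}{\sqrt m}+\frac{\wn v}{4\sqrt s}.
\end{equation}
Write $\sigma=\sigma_s(f)_{\omega,1}$, and choose $S$ with $\omega(S)\le s$ and
$\wn{x_{S^c}}=\sigma$. Since $x^\sharp$ is a minimizer,
\[
\wn{x_S}+\sigma=\wn x\ge\wn{x+v}\ge\wn{x_S}-\wn{v_S}+\wn{v_{S^c}}-\sigma .
\]
Together with \eqref{eq:basic} and \eqref{eq:v}, this yields
\[
\wn v\le2\sigma+2\wn{v_S}\le2\sigma+2\sqrt s\,\|v\|_2
\le2\sigma+40\eta\sqrt{s/m}+\tfrac12\wn v .
\]
Hence $\wn v\le4\sigma+80\eta\sqrt{s/m}$. Substituting this into \eqref{eq:v}
gives $\|v\|_2\le\sigma/\sqrt s+40\eta/\sqrt m$. By \eqref{eq:basic}, these are
the asserted bounds. \qed

\subsection{Infinite expansions}\label{sec:infinite}
As in \cite[Section 6.1]{RW}, a countable system is handled by regarding the tail
of the expansion as noise.

\begin{corollary}\label{cor:infinite}
Let $\Lambda$ be countable, suppose that $\Lambda_0=\{j:\omega_j^2\le s\}$ has
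finite size $N\ge1$, and assume \eqref{eq:m}. Fix
$f=\sum_{j\in\Lambda}x_j\psi_j$ with $\wn f<\infty$. Put
$R=\wn{x_{\Lambda\setminus\Lambda_0}}$, and let $R\le\rho\le(1+\varepsilon)R$ for
some $\varepsilon\ge0$. Form $f^\sharp$ by solving \eqref{eq:program} for the
system $(\psi_j)_{j\in\Lambda_0}$, with $y_\ell=f(t_\ell)$ and
$\eta=2\rho\sqrt{m/s}$. Then, with probability greater than $1-2\gamma$,
\begin{align*}
\|f-f^\sharp\|_\infty\le\wn{f-f^\sharp}
 &\le161(1+\varepsilon)\,\sigma_s(f)_{\omega,1},\\
\|f-f^\sharp\|_{L_2}&\le81(1+\varepsilon)\,\sigma_s(f)_{\omega,1}/\sqrt s .
\end{align*}
\end{corollary}

\begin{proof}
Let $f_0=\sum_{j\in\Lambda_0}x_j\psi_j$. Then $\|f-f_0\|_\infty\le R$, and
$\|f-f_0\|_{L_2}\le R/\sqrt s$ because $\omega_j^2>s$ outside $\Lambda_0$. If
$R>0$, the function $h=|f-f_0|^2/R^2$ takes values in $[0,1]$, so $e^h\le1+2h$ and
$\E\exp(m\int h\,d\nu_m)\le e^{2m/s}$. By Markov's inequality,
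\[
\|f-f_0\|_m\le2R/\sqrt s
\]
except with probability at most $e^{-2m/s}\le\gamma$. For $R=0$ this bound is
trivial. When it holds, $y$ is within distance $\eta$ of the samples of $f_0$, and
Theorem~\ref{thm:main} applies to $f_0$. Adding the tail, we obtain
\[
\wn{f-f^\sharp}\le R+4\sigma_s(f_0)_{\omega,1}+160\rho,\qquad
\sqrt s\,\|f-f^\sharp\|_{L_2}\le R+\sigma_s(f_0)_{\omega,1}+80\rho .
\]
Every $S$ with $\omega(S)\le s$ lies in $\Lambda_0$, so
$\sigma_s(f)_{\omega,1}=\sigma_s(f_0)_{\omega,1}+R$. The claim follows.
\end{proof}

\begin{remark}
Corollary~\ref{cor:infinite} corresponds to \cite[Theorem 1.2]{RW}, with two
adjustments. The radius $\eta$ is enlarged so that the coefficients of $f_0$ are
feasible. Also, the index set is cut at $\omega_j^2\le s$ instead of
$\omega_j^2\le s/2$. This is necessary for a bound in terms of
$\sigma_s(f)_{\omega,1}$, because $f=\psi_j$ with $s/2<\omega_j^2\le s$ has
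$\sigma_s(f)_{\omega,1}=0$. The larger index set causes no difficulty here, since
Theorem~\ref{thm:main} assumes no relation between $s$ and the weights.
\end{remark}

\end{document}
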